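\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\bdd}{\partial}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\lc}[1]{\lceil \log_2 #1 \rceil}

\begin{document}

\title{Boundary genus and the distance of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ and $Q$ be Heegaard surfaces for a compact orientable 3--manifold. Suppose one side of $Q$ contains $c\geq 1$ boundary components of the manifold, of total genus $g(Q)-e$. We show that either
\begin{itemize}
\item $d(P)\leq 2e+4\lc{c}+6$, or
\item $Q$ is obtained from $P$ by stabilizations and boundary stabilizations.
\end{itemize}
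Thus distance is bounded by the number of tunnels of an alternate splitting, whatever its genus, and the tunnels needed to connect the boundary count only logarithmically. As a consequence, a genus $g$ splitting of a closed manifold with distance greater than $2\lc{g}+4$ is determined, among splittings of genus $g$, by a link of $g$ cores of one handlebody.
\end{abstract}

\maketitle

\section{Introduction}

A closed surface $P$ that cuts a compact orientable 3--manifold $M$ into two compression bodies $A$ and $B$ is a {\em Heegaard surface}, and $M=A\cup_P B$ is a {\em Heegaard splitting}. Hempel \cite{Hem} measured the complexity of a splitting by its {\em distance} $d(P)$. This is the length of a shortest path in the curve complex of $P$ from a curve bounding a disk in $A$ to a curve bounding a disk in $B$.

The usefulness of this invariant comes from the fact that other surfaces in $M$ bound it from above. Hartshorn \cite{Hart} proved that $d(P)\leq 2g(F)$ for a closed essential surface $F$, and Scharlemann \cite{Sc} treated surfaces with boundary. The corresponding statement for a second Heegaard surface is due to Scharlemann and Tomova; see \cite{Li} for another proof.

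\begin{thm}\label{thm:ST} \cite[Corollary 4.7]{ST}
If $P$ and $Q$ are Heegaard surfaces for $M$ and $d(P)>2g(Q)$, then $Q$ is obtained from $P$ by stabilizations and boundary stabilizations.
\end{thm}

Tomova then compared the splittings of a knot exterior with the bridge surfaces of the knot.

\begin{thm}\label{thm:To} \cite{To}
Let $P$ be a Heegaard surface of genus at least two for the exterior of a knot $K$ in a closed orientable irreducible 3--manifold. If $Q$ is a bridge surface for $K$ and $d(P)>2-\chi(Q-K)$, then an isotopy of $K$ off $Q$ turns $Q$ into a possibly stabilized copy of $P$.
\end{thm}

Both bounds are linear in the full complexity of $Q$. When $M$ has a large boundary, as happens for the exterior of a link with many components or of a knotted graph, much of this complexity is forced by homology. Indeed, if $M=X\cup_Q Y$ then $g(Q)\geq g(\bdd_-X)$, where the genus of a disconnected surface is the sum of the genera of its components. We show that this part of the genus of $Q$ contributes almost nothing to distance. Define the {\em excess} of $X$ to be
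$$e(X)=g(Q)-g(\bdd_-X),$$
and put $\lambda(0)=0$ and $\lambda(n)=\lc{n}+1$ for $n\geq 1$.

\begin{thm}\label{thm:main}
Let $M=A\cup_P B=X\cup_Q Y$ be Heegaard splittings of a compact orientable 3--manifold, where $g(P)\geq 2$ and $P$ compresses to both sides. Suppose $a$ components of $\bdd_-X$ lie in $A$ and $b$ lie in $B$. Then either
\begin{itemize}
\item $d(P)\leq 2\big(e(X)+\lambda(a)+\lambda(b)+1\big)$, or
\item $Q$ is obtained from $P$, up to isotopy, by a possibly empty sequence of stabilizations and boundary stabilizations.
\end{itemize}
\end{thm}

Here are three consequences, all proved in Section \ref{sec:sweep}.

First, an alternate splitting has two known lower bounds for its genus: $2g(Q)\geq d(P)$ by Theorem \ref{thm:ST}, and $2g(Q)\geq g(\bdd M)$ by homology. Up to a logarithmic error these bounds add. If $\bdd M$ has $c\geq 1$ components, then
$$2g(Q)\geq d(P)+g(\bdd M)-4\lc{c}-6.$$

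Second, a system of $t$ tunnels for a manifold with connected boundary is minimal, and has the same Heegaard surface as every other minimal system, as soon as its distance exceeds $2t+4$. The genus of the boundary plays no role. For a system of $c-1$ tunnels for a link with $c$ components, the threshold is $2\lc{c}+4$, where Theorem \ref{thm:ST} requires $2c$.

Third, in a closed manifold, cores that $P$ and $Q$ have in common count only logarithmically in the bound of Theorem \ref{thm:ST}.

We also prove a version of Hartshorn's bound that does not depend on the genus of the essential surface (Theorem \ref{thm:essential}), and a bound in terms of bridge surfaces for links (Corollary \ref{cor:bridge}). When $\bdd M$ is empty or a single torus, Theorem \ref{thm:main} is weaker than Theorem \ref{thm:ST} by $2$. We do not know whether the logarithmic terms are necessary.

The proof uses sweep-outs, as in \cite{RS}. The method of following the essential curves in which a surface meets the levels of a sweep-out goes back to Bachman and Schleimer \cite{BS}. Our labelling of the levels, and the criterion for the second conclusion of the theorem, are due to Johnson \cite{J1,J2}. The new part is the count in Section \ref{sec:config}. We stop the sweep-out of $Q$ just before the last level lying almost entirely in $Y$ disappears. In that position, homology limits the number of saddles at which the part of a level lying in $X$ can grow, and little progress in the curve complex is possible without such saddles. Moreover, while $X$ has many separate pieces below a level, nearly all of them must grow before any progress is made. This gives the logarithm.

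\section{Definitions and Notation}\label{sec:defin}

Throughout, $M$ is a compact connected orientable 3--manifold with no spheres in its boundary. We fix a Heegaard splitting $M=A\cup_P B$ with $g(P)\geq 2$ in which neither $A$ nor $B$ is a product. If $M$ is reducible then $d(P)=0$ by Haken's lemma, see \cite{CG}, so we assume that $M$ is irreducible. A closed surface of positive genus in $M$ is {\em essential} if it is two-sided, incompressible and not boundary parallel.

A {\em stabilization} of a Heegaard surface adds an unknotted handle to it. A {\em boundary stabilization} tubes it, along a vertical arc, to a parallel copy of a component of $\bdd M$. Each operation raises the genus. A Heegaard surface is an {\em amalgamation along $P$} if it results from amalgamating a Heegaard splitting of $A$ with one of $B$.

A {\em meridian} of $A$ is an essential curve in $P$ that bounds a disk in $A$. The sets of meridians of $A$ and $B$ are denoted by $\mcA$ and $\mcB$. For nonempty collections $C$ and $C'$ of essential curves, $d(C,C')$ is the least distance in the curve complex from a curve of $C$ to a curve of $C'$. Thus $d(P)=d(\mcA,\mcB)$.

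Fix a hyperbolic metric on $P$. Let $S\subset P$ be a compact subsurface, possibly empty or disconnected, whose boundary curves are essential. Discard the annulus components of $S$ and straighten the boundaries of the others to geodesics. We call the resulting closed subset of $P$ the {\em body} of $S$ and write it as $[S]$. We use the following elementary properties.
\begin{itemize}
\item If $S\subset S'$ then $[S]\subset [S']$. Equality holds if the closure of $S'-S$ is an annulus.
\item Subsurfaces with disjoint interiors have bodies with disjoint interiors.
\item If $[S]$ is neither empty nor all of $P$, then its frontier contains the geodesic representative of a curve of $\bdd S$. No geodesic contained in $[S]$ crosses this one.
\end{itemize}

A {\em spine} $\Sigma_A$ of $A$ is the union of $\bdd_-A$ and a graph, such that $A$ is a regular neighborhood of $\Sigma_A$. We fix a {\em sweep-out} $f\colon M\to[0,1]$ for $P$. This means that $f^{-1}(0)=\Sigma_A$, that $f^{-1}(1)=\Sigma_B$, and that the rest of $M$ is identified with $P\times(0,1)$ so that $f$ is the projection. The {\em level} $f^{-1}(t)$ is denoted by $P_t$, and its curves and subsurfaces are regarded as lying in $P$.

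\begin{defin}\label{def:config}
Let $0<\epsilon<1/2$. A {\em configuration} is a closed connected surface $Q$ in the interior of $M$, separating $M$ into submanifolds $X$ and $Y$, such that
\begin{enumerate}
\item the critical points of $f|_Q$ with values in $[\epsilon,1-\epsilon]$ are nondegenerate, and their values are distinct from each other and from $\epsilon$ and $1-\epsilon$;
\item $Q$ misses some meridian of $A$ in $P_\epsilon$ and some meridian of $B$ in $P_{1-\epsilon}$.
\end{enumerate}
\end{defin}

We do not require $X$ and $Y$ to be compression bodies in this definition.

Suppose $t\in[\epsilon,1-\epsilon]$ and $P_t$ is transverse to $Q$. Let $C(t)$ be the collection of curves of $Q\cap P_t$ that are essential in $P_t$. The level is {\em essential} if $C(t)\neq\emptyset$. Otherwise the complement of a union of disjoint disks in $P_t$ lies in $X$ or in $Y$, and we call $P_t$ an {\em $X$-level} or a {\em $Y$-level} accordingly. In every case, each component of $P_t-C(t)$ lies in $X$ or in $Y$ once the disks bounded by inessential curves of $Q\cap P_t$ are removed. Let $S(t)$ be the union of the closures of the components of the first kind. Then $\bdd S(t)=C(t)$. At an $X$-level $S(t)=P$, and at a $Y$-level $S(t)=\emptyset$.

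\section{Preliminary results}

The second conclusion of Theorem \ref{thm:main} will come from the following result of Johnson. In his terminology its hypothesis is that $Q$ spans $P$.

\begin{prop}\label{prop:span} \cite[Lemma 14]{J1}, \cite{J2}
Suppose $M$ is irreducible and $M=X\cup_QY$ is a Heegaard splitting for which there is both an $X$-level and a $Y$-level. Then $Q$ is an amalgamation along $P$.
\end{prop}

As Johnson points out, the classification of Heegaard splittings of compression bodies \cite{STh} then shows that $Q$ is obtained from $P$ by stabilizations and boundary stabilizations.

A closed connected surface $Z$ in the interior of a compression body $H$ separates $H$, because $H$ embeds in $S^3$. The {\em inside} of $Z$ is the side that does not contain $\bdd_+H$. The next lemma is standard.

\begin{lemma}\label{lem:homology}
If $R$ is a union of components of $\bdd_-H$ lying inside $Z$, then $g(Z)\geq g(R)$.
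\end{lemma}

\begin{proof}
Glue a handlebody to each component of $\bdd_-H$. The result is a handlebody $\widehat H$, and the first homology of the union of the added handlebodies injects into $H_1(\widehat H)$. So the submanifold $U\subset\widehat H$ bounded by $Z$ has $b_1(U)\geq g(R)$. Since $U$ embeds in $S^3$ and $\bdd U=Z$, Alexander duality gives $b_1(U)=g(Z)$.
\end{proof}

Now let $Q$ be a configuration. Choose regular values $\epsilon=t_0<t_1<\dots<t_r\leq 1-\epsilon$, one in each interval of regular values of $f|_Q$ in $[\epsilon,1-\epsilon]$. Write $C_i=C(t_i)$ and $S_i=S(t_i)$, and for $j<k$ write $M_{j,k}=f^{-1}[t_j,t_k]$.

\begin{lemma}\label{lem:steps}
There is a submanifold $V\subset M$ whose frontier is a closed surface $G$, such that $V\cap\bdd M=X\cap \bdd M$, $g(G)\leq g(Q)$ and $V\cap P_{t_i}=S_i$ for all $i$. Furthermore, for each $i$ there is an isotopy of $M_{i-1,i}$ after which
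$$V\cap M_{i-1,i}=\big(S_{i-1}\times[t_{i-1},\tau_i]\big)\cup\big(S_i\times[\tau_i,t_i]\big)$$
for some $\tau_i\in(t_{i-1},t_i)$, and either
\begin{itemize}
\item $S_{i-1}=S_i$, or
\item one of $S_{i-1}$, $S_i$ is the union of the other with a subsurface $D_i$, which meets it in a possibly empty collection of boundary curves. The surface $D_i$ is an annulus or a pair of pants with essential boundary. If it is a pair of pants, then both $C_{i-1}$ and $C_i$ are nonempty.
\end{itemize}
\end{lemma}

\begin{proof}
Surger $Q$ along innermost disks in the levels $P_{t_i}$ until all curves of intersection with these levels are essential. Then discard the spheres that lie in some $M_{i-1,i}$; they bound balls there. Let $G$ be the resulting surface and $V$ the side corresponding to $X$. Surgery does not increase genus, so the first assertions hold.

The surface $Q\cap M_{i-1,i}$ consists of vertical annuli and one component containing a critical point. Components all of whose boundary curves are inessential become spheres and are discarded. This deals with a maximum or a minimum.

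At a saddle, one of $X\cap P_{t_{i-1}}$ and $X\cap P_{t_i}$ is obtained from the other by attaching a band. The component of $Q\cap M_{i-1,i}$ containing the saddle is then isotopic to a horizontal pair of pants $D\subset P$ with three vertical collars, at least one running to each end. If two curves of $\bdd D$ are inessential then so is the third, and the component is discarded. If none is inessential, take $D_i=D$. If exactly one is inessential, the disk that it bounds completes $D$ to an annulus. When the two remaining collars run to the same end, this annulus is $D_i$. When they run to opposite ends, the surgered component is isotopic to a vertical annulus.
\end{proof}

In particular the curves of $C_{i-1}\cup C_i$ can be made disjoint, and $\chi(S_{i-1})$ and $\chi(S_i)$ differ by at most one. If exactly one of $S_{i-1}$ and $S_i$ is empty, the other is an annulus.

Suppose $D_i$ is a pair of pants. We say that step $i$ is {\em expanding} if $S_i=S_{i-1}\cup D_i$, and {\em contracting} if $S_{i-1}=S_i\cup D_i$. A component of $V\cap M_{j,k}$ {\em expands} if it contains $D_i\times\{\tau_i\}$ for some expanding step $i$.

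\section{Configurations of $P$ and $Q$}\label{sec:config}

We keep the notation of Lemma \ref{lem:steps}. The first three lemmas describe what can happen in the absence of expansion.

\begin{lemma}\label{lem:noexpansion}
Suppose none of the steps $j+1,\dots,k$ is expanding, and some component $\Gamma$ of $G\cap M_{j,k}$ meets both ends of $M_{j,k}$. Then $d(C_j,C_k)\leq 1$.
\end{lemma}

\begin{proof}
We have $[S_j]\supset[S_{j+1}]\supset\dots\supset[S_k]$. For a contracting step $i$, the body $[D_i]$ lies in $[S_{i-1}]$ and its interior is disjoint from $[S_i]$. So the bodies of the pairs of pants of the contracting steps have disjoint interiors, and no two of their boundary geodesics cross.

The surface $\Gamma$ is a union of some of these pairs of pants and of annuli, and the two boundary curves of each annulus are isotopic in $P$. If there are no pairs of pants in $\Gamma$, it is an annulus and $d(C_j,C_k)=0$. Otherwise each curve of $\bdd\Gamma$ is joined by a chain of annuli to a boundary curve of one of the pairs of pants. Hence any two curves of $\bdd \Gamma$ can be made disjoint in $P$.
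\end{proof}

\begin{lemma}\label{lem:component}
Let $K$ be a component of $V\cap M_{j,k}$ that does not expand, and put $K_i=K\cap P_{t_i}$ for $j\leq i\leq k$. Then either
\begin{enumerate}
\item all components of all the $K_i$ are annuli with isotopic cores, or
\item $[K_j]$ is nonempty and contains the geodesic representative of every curve of every $\bdd K_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ does not expand, $[K_i]\subset [K_j]$ for all $i$. The levels $P_{t_i}$ cut $K$ into blocks. By Lemma \ref{lem:steps}, each block meets one of its two bounding levels in a connected surface $\sigma$, and meets the other in a possibly empty subsurface of $\sigma$.

If $\sigma$ is an annulus, all curves in which the frontier of the block meets the two levels are isotopic to the core of $\sigma$. Call such a block annular. If $\chi(\sigma)<0$, all these curves have geodesic representatives in $[\sigma]$, which is contained in $[K_j]$.

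If every block is annular, then (1) holds because $K$ is connected. Otherwise each annular block is joined by a chain of annular blocks to a block that is not annular, and (2) holds.
\end{proof}

\begin{lemma}\label{lem:allbutone}
Suppose $C_j$ and $C_k$ are nonempty and $d(C_j,C_k)\geq 2$. Then, among the components of $V\cap M_{j,k}$ that meet both ends of $M_{j,k}$, at most one does not expand.
\end{lemma}

\begin{proof}
Let $K$ be such a component that does not expand. The first case of Lemma \ref{lem:component} would give $d(C_j,C_k)=0$, so the second holds. Note that $\bdd K_k\neq\emptyset$, since $S_k\neq P$. If $[K_j]\neq P$, then a geodesic in its frontier represents a curve of $C_j$ that is not crossed by $\bdd K_k\subset C_k$, contrary to the hypothesis. So $[K_j]=P$. Disjoint subsurfaces have bodies with disjoint interiors, so this holds for at most one $K$.
\end{proof}

We now introduce the configurations to which the count applies. Suppose $P_{t_m}$ is a $Y$-level and all the other $P_{t_i}$ are essential. If $m>0$ then $S_{m-1}$ is an annulus, and we let $\omega_-$ be its core. If $m=0$ we put $\omega_-=\mcA$. Similarly $\omega_+$ is the core of $S_{m+1}$ if $m<r$, and $\omega_+=\mcB$ if $m=r$.

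\begin{defin}
A configuration is {\em pinched} if one level $P_{t_m}$ is a $Y$-level, all the other $P_{t_i}$ are essential, and $d(\omega_-,\omega_+)\leq 2$.
\end{defin}

For the rest of this section $Q$ is pinched. We study the part of $V$ below $P_{t_m}$. Let $R=X\cap\bdd_-A$, and let $a$ be the number of components of $R$. For $0\leq i\leq m$ put
$$W_i=V\cap f^{-1}[0,t_i],\qquad Z_i=\bdd W_i-R=\big(G\cap f^{-1}[0,t_i]\big)\cup S_i .$$
We regard the closed surface $Z_i$ as lying in the compression body $f^{-1}[0,t_i+\delta]$, for a small $\delta>0$. A component of $Z_i$ is
\begin{itemize}
\item {\em active} if it meets $P_{t_i}$,
\item {\em outermost} if it is not inside another component,
\item {\em loaded} if it is active and outermost and has a component of $R$ inside it.
\end{itemize}
The region outside all the outermost components is disjoint from $W_i$. So every component of $R$ lies inside exactly one outermost component, and distinct outermost components lie in the boundaries of distinct components of $W_i$. Let $n_i$ be the number of loaded components of $Z_i$. Then $n_i\leq a$.

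Since $S_m=\emptyset$, the surface $Z_m$ is the part of $G$ below $P_{t_m}$. Put
$$e_A=g(Z_m)-g(R).$$
Lemma \ref{lem:homology} shows that $e_A\geq 0$. Finally, for $i<m$ define
\begin{align*}
\beta_i={}&\#\{\text{expanding steps among } i+1,\dots,m\}\\
&+\#\{\text{components of $Z_m$ not contained in } f^{-1}[0,t_i)\}.
\end{align*}
Both terms are nonincreasing in $i$, and $\beta_i\geq 1$ because $C_i\neq\emptyset$. The next two lemmas show that $\beta_i$ is small unless $n_i$ is large, and that it decreases quickly while $n_i$ is large.

\begin{lemma}\label{lem:budget}
If $i<m$ and $C_i$ contains no meridian of $A$, then $\beta_i\leq e_A+n_i$.
\end{lemma}

\begin{proof}
An expanding step $k$ adds a pair of pants to $G$ and lowers $\chi(S_k)$ by one, so $\chi(Z_k)=\chi(Z_{k-1})-2$. At every other step $\chi(Z_k)=\chi(Z_{k-1})$. The components of $Z_m$ contained in $f^{-1}[0,t_i)$ are exactly the components of $Z_i$ that are not active. Let $\mu$ be the number of active components of $Z_i$. A closed orientable surface $Z$ has genus $|Z|-\chi(Z)/2$, so
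\begin{equation}\label{eq:genus}
g(Z_m)=g(Z_i)-\mu+\beta_i .
\end{equation}

Each active component of $Z_i$ contains a curve of $C_i$. If the component were a sphere, this curve would be null-homotopic in $f^{-1}[0,t_i]$, and so would be a meridian by Dehn's lemma. Hence every component of $Z_i$ makes a nonnegative contribution to $g(Z_i)-\mu$. By Lemma \ref{lem:homology}, an outermost component enclosing a nonempty part $R'$ of $R$ contributes at least $g(R')-1$ if it is loaded, and at least $g(R')$ otherwise. Therefore $g(Z_i)-\mu\geq g(R)-n_i$, and the lemma follows from \eqref{eq:genus}.
\end{proof}

\begin{lemma}\label{lem:spend}
If $j<k<m$ and $d(C_j,C_k)\geq 2$, then $\beta_j-\beta_k\geq\max\{1,\,n_k-1\}$.
\end{lemma}

\begin{proof}
Suppose $\beta_j=\beta_k$. Then none of the steps $j+1,\dots,k$ is expanding, and every component of $Z_m$ that meets $P_{t_j}$ also meets $P_{t_k}$. As $C_j\neq\emptyset$, some component of $G\cap M_{j,k}$ meets both ends. This contradicts Lemma \ref{lem:noexpansion}, so $\beta_j-\beta_k\geq 1$.

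For each loaded component $Z$ of $Z_k$, let $W$ be the component of $W_k$ that has $Z$ in its boundary. Choose a component $K$ of $W\cap M_{j,k}$ that meets $P_{t_k}$. This gives $n_k$ distinct components of $V\cap M_{j,k}$. We claim that each of them expands or meets $P_{t_j}$.

If $K$ does neither, then $K=W$ and $K$ satisfies (1) of Lemma \ref{lem:component}. So $Z$ is a union of annuli, that is, a torus, and it lies in $M_{j,k}$. Since $g(P)\geq 2$, a torus in $P\times(t_j,t_k+\delta)$ is null-homologous and bounds a compact region there. Then no component of $R$ is inside $Z$, although $Z$ is loaded. This proves the claim.

By Lemma \ref{lem:allbutone}, at least $n_k-1$ of the chosen components expand. So at least $n_k-1$ of the steps $j+1,\dots,k$ are expanding.
\end{proof}

\begin{lemma}\label{lem:half}
$d(\mcA,\omega_-)\leq 2\big(e_A+\lambda(a)\big)$.
\end{lemma}

\begin{proof}
We may assume that $m>0$ and that $\omega_-$ is not a meridian of $A$. Let $i_0<m$ be the least index such that none of $C_{i_0},\dots,C_{m-1}$ contains a meridian of $A$. Every curve of $C_{i_0}$ is within distance one of $\mcA$. For $i_0=0$ this is condition (2) of Definition \ref{def:config}, and otherwise it holds because $C_{i_0-1}$ contains a meridian.

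Given $i_k$, let $i_{k+1}$ be the least index $i$ with $i_k<i<m$ and $d(C_{i_k},C_i)\geq 2$, if there is one. This defines $i_0<i_1<\dots<i_w$. For $k<w$ there is a curve $\alpha_k\in C_{i_k}$ within distance one of a curve of $C_{i_{k+1}-1}$, and so within distance two of every curve of $C_{i_{k+1}}$. There is also a curve $\alpha_w\in C_{i_w}$ within distance one of $C_{m-1}$, which consists of two copies of $\omega_-$. Hence
$$d(\mcA,\omega_-)\leq 1+2w+1 ,$$
and it remains to show that $w\leq e_A+\lambda(a)-1$.

Put $x_k=\beta_{i_k}-e_A-1$. Lemma \ref{lem:budget} gives $x_k\leq n_{i_k}-1$. Lemma \ref{lem:spend} then gives $x_{k-1}-x_k\geq\max\{1,x_k\}$. So the integers $x_k$ satisfy
$$x_0\leq a-1,\qquad x_k\leq x_{k-1}-1,\qquad x_k\leq \tfrac12 x_{k-1},\qquad x_w\geq -e_A .$$
If $a=0$, then $-e_A\leq x_w\leq -1-w$, as required. If $a\geq 1$, let $h=\lc{a}=\lambda(a)-1$. We may assume $w\geq h$. Then $x_h\leq (a-1)/2^h<1$, so $x_h\leq 0$. It follows that $-e_A\leq x_w\leq-(w-h)$, that is, $w\leq e_A+h$.
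\end{proof}

Combining the two sides of the $Y$-level gives the result of this section.

\begin{thm}\label{thm:pinched}
Let $Q$ be a pinched configuration. Suppose $X$ contains $a$ components of $\bdd_-A$ and $b$ components of $\bdd_-B$. Then
$$d(P)\leq 2\big(g(Q)-g(X\cap\bdd M)+\lambda(a)+\lambda(b)+1\big).$$
\end{thm}

\begin{proof}
Let $e_B$ be the genus of the part of $G$ above $P_{t_m}$ minus $g(X\cap\bdd_-B)$. Replacing $f$ by $1-f$ in Lemma \ref{lem:half} gives $d(\omega_+,\mcB)\leq 2(e_B+\lambda(b))$. Now
$$e_A+e_B=g(G)-g(X\cap\bdd M)\leq g(Q)-g(X\cap\bdd M),$$
and $d(P)\leq d(\mcA,\omega_-)+2+d(\omega_+,\mcB)$.
\end{proof}

\section{Sweep-outs and pinched configurations}\label{sec:sweep}

Let $Q_s$, $s\in[0,1]$, be an isotopy of a closed connected separating surface in the interior of $M$, with sides $X_s$ and $Y_s$. We put it in general position in two stages.

Choose an edge of $\Sigma_A$ that is dual to an essential disk. Each interior point of this edge is a limit of meridians of $A$ lying in $P_t$, as $t\to 0$. After a small perturbation no $Q_s$ contains the whole edge. By compactness there are then finitely many open sets, each meeting the edge, such that every $Q_s$ misses the closure of one of them. The same applies to $\Sigma_B$. So there is an $\epsilon>0$ for which every $Q_s$ satisfies condition (2) of Definition \ref{def:config}, and this persists under small perturbations.

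Fix this $\epsilon$. By Cerf theory \cite{Ce}, see also \cite{RS}, a further small perturbation makes $Q_s$ a configuration for all but finitely many $s$, all lying in $(0,1)$. At each exceptional $s$ exactly one of the following happens: a pair of critical points is born or dies, two critical values cross, or a critical value crosses $\epsilon$ or $1-\epsilon$. We call such an isotopy {\em generic}.

The set of pairs $(s,t)$ with $Q_s$ transverse to $P_t$ is open. On this set the isotopy class of $S(t)$, and hence the type of the level, is locally constant.

\begin{lemma}\label{lem:lastlevel}
Let $Q_s$ be a generic isotopy such that $Q_0$ has a $Y$-level, no $Q_s$ with $s$ near $1$ has a $Y$-level, and no $Q_s$ has both an $X$-level and a $Y$-level. Then some $Q_s$ is a pinched configuration.
\end{lemma}

\begin{proof}
The set of $s$ for which $Q_s$ has a $Y$-level is open. Let $u\in(0,1)$ be its supremum, so that $Q_u$ has no $Y$-level. Choose a nonexceptional $s<u$, close to $u$, for which $Q_s$ has a $Y$-level.

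As $s$ increases to $u$, at most one interval of regular values of $f|_{Q_s}$ in $[\epsilon,1-\epsilon]$ shrinks to a point. Each of the others contains a value that is regular for all parameters in $[s,u]$, and so does not consist of $Y$-levels. Hence exactly one interval $J$ consists of $Y$-levels, and it shrinks to a point. Since $Q_s$ has no $X$-level, the other intervals consist of essential levels. It remains to check that $d(\omega_-,\omega_+)\leq 2$. Let $s'$ be slightly larger than $u$.

Suppose first that $J$ contains neither $\epsilon$ nor $1-\epsilon$. Choose values $t_-<t_+$ in the two intervals adjacent to $J$, regular for all parameters in $[s,s']$. For $Q_{s'}$, as for $Q_s$, the surface $S(t_\pm)$ is an annulus with core $\omega_\pm$. The function $f|_{Q_{s'}}$ has either no critical values or two critical values between $t_-$ and $t_+$. In the first case $\omega_-=\omega_+$. In the second, consider a level between the two critical values. It is not a $Y$-level, since $s'>u$. It is not an $X$-level, since $\chi(S(t_-))=0$, $\chi(P)\leq -2$, and a step changes the Euler characteristic by at most one. So it is essential, and its curves can be made disjoint from each of $\omega_-$ and $\omega_+$.

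Suppose next that $\epsilon\in J$. Then the critical value bounding $J$ crosses $\epsilon$ at the parameter $u$, and $\omega_+$ is isotopic to a curve of $Q_{s'}\cap P_\epsilon$. So $d(\mcA,\omega_+)\leq 1$. The case $1-\epsilon\in J$ is symmetric.
\end{proof}

We restate the main theorem and give its proof.

\begin{mainagain}
Let $M=A\cup_P B=X\cup_Q Y$ be Heegaard splittings of a compact orientable 3--manifold, where $g(P)\geq 2$ and $P$ compresses to both sides. Suppose $a$ components of $\bdd_-X$ lie in $A$ and $b$ lie in $B$. Then either
\begin{itemize}
\item $d(P)\leq 2\big(e(X)+\lambda(a)+\lambda(b)+1\big)$, or
\item $Q$ is obtained from $P$, up to isotopy, by a possibly empty sequence of stabilizations and boundary stabilizations.
\end{itemize}
\end{mainagain}

\begin{proof}
As noted in Section \ref{sec:defin}, we may assume that $M$ is irreducible. Choose spines $\Sigma_X$ and $\Sigma_Y$ transverse to $P_{1/2}$. A sweep-out for $Q$ gives an isotopy $Q_s$ in which $X_0$ is a thin neighborhood of $\Sigma_X$ and $Y_1$ is a thin neighborhood of $\Sigma_Y$. Then $P_{1/2}$ is a $Y$-level for $Q_0$, and an $X$-level for $Q_s$ when $s$ is near $1$. Make the isotopy generic.

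If some $Q_s$ has both an $X$-level and a $Y$-level, the second conclusion holds by Proposition \ref{prop:span}. Otherwise Lemma \ref{lem:lastlevel} provides a pinched configuration, and Theorem \ref{thm:pinched} gives the first conclusion.
\end{proof}

The same argument applies to a sweep-out that ends on an essential surface. In this case there is no second alternative.

\begin{thm}\label{thm:essential}
Let $U\subset M$ be a compact connected submanifold bounded by components of $\bdd M$ and by closed surfaces in the interior of $M$, one of which, $F$, is essential in $M$. Let $X$ be a compression body of a Heegaard splitting of $U$, with $\bdd_-X\subset\bdd M$. With $P$, $a$ and $b$ as in Theorem \ref{thm:main},
$$d(P)\leq 2\big(e(X)+\lambda(a)+\lambda(b)+1\big).$$
\end{thm}

\begin{proof}
Again $M$ may be assumed irreducible. No surface isotopic to $F$ meets a level $P_t$ only within a union of disjoint disks. If one did, an innermost disk argument would isotope $F$ into $A$ or $B$, where every closed incompressible surface is boundary parallel.

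Let $\Sigma\supset F$ be a spine of the other compression body of $U$. Push two copies $F'$ and $F''$ of $F$ into the interior of $U$. By general position we may assume that they meet $\Sigma$ in finite sets with disjoint images under $f$. Take a generic isotopy $Q_s$ in the interior of $U$, in which $X_0$ is a thin neighborhood of a spine of $X$ and $U-X_1$ is a thin neighborhood of $\Sigma$. Let $Y_s$ be the closure of $M-X_s$.

As before, $Q_0$ has a $Y$-level. Since $F\subset Y_s$, no $Q_s$ has an $X$-level. For $s$ near $1$ the sets $f(F'\cap Y_s)$ and $f(F''\cap Y_s)$ are disjoint. So each level meets at least one of $F'$ and $F''$ only within $X_s$, and is therefore not a $Y$-level. Now apply Lemma \ref{lem:lastlevel} and Theorem \ref{thm:pinched}.
\end{proof}

We turn to the consequences announced in the introduction. In each of them $P$ has genus at least two and compresses to both sides.

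\begin{cor}\label{cor:sum}
Suppose $\bdd M$ has $c\geq 1$ components, and $Q$ is a Heegaard surface that is not obtained from $P$ by stabilizations and boundary stabilizations. Then
$$d(P)+g(\bdd M)\leq 2g(Q)+4\lc{c}+6 .$$
\end{cor}

\begin{proof}
Name the sides of $Q$ so that $g(\bdd_-X)\geq g(\bdd M)/2$. Then $2e(X)\leq 2g(Q)-g(\bdd M)$, and $\lambda(a)$ and $\lambda(b)$ are at most $\lc{c}+1$.
\end{proof}

A {\em tunnel system} is a collection of disjoint proper arcs in $M$ such that a regular neighborhood of their union with $\bdd M$ has handlebody complement. The frontier of this neighborhood is the Heegaard surface of the system.

\begin{cor}\label{cor:tunnels}
Suppose $\bdd M$ has $c\geq 1$ components and $P$ is the Heegaard surface of a system of $t$ tunnels. If
$$d(P)>2(t-c+1)+2\lc{c}+4,$$
then every tunnel system has at least $t$ arcs, and every system with $t$ arcs has Heegaard surface isotopic to $P$.
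\end{cor}

\begin{proof}
Let $Q$ be the Heegaard surface of a system of $t'\leq t$ tunnels, and let $X$ be the side containing $\bdd M$. Then $g(Q)=g(\bdd M)+t'-c+1$, so $e(X)=t'-c+1$. Also $\{a,b\}=\{c,0\}$. The first conclusion of Theorem \ref{thm:main} fails, so the second holds. As $g(Q)\leq g(P)$, the surfaces are isotopic and $t'=t$.
\end{proof}

Next let $Q$ be a bridge surface for a link $L$ in a closed orientable 3--manifold. Tubing $Q$ along the bridges on one side gives a Heegaard surface $Q^+$ for the exterior of $L$, with the whole boundary on one side. If there are $n$ bridges on each side then $g(Q^+)=g(Q)+n$, so $2g(Q^+)=2-\chi(Q-L)$. Applying Theorem \ref{thm:main} to $Q^+$ gives the following analogue of Theorem \ref{thm:To}, which improves as the number of components grows.

\begin{cor}\label{cor:bridge}
Let $L$ have $c$ components, and let $P$ be the Heegaard surface of a tunnel system for its exterior. Then either
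\begin{itemize}
\item $d(P)\leq 2-\chi(Q-L)-2c+2\lc{c}+4$, or
\item $Q^+$ is obtained from $P$ by stabilizations and boundary stabilizations.
\end{itemize}
\end{cor}

Finally we consider closed manifolds. A graph $\Gamma$ in a handlebody $H$ is a {\em core} of $H$ if no component of $\Gamma$ is a tree and $H-N(\Gamma)$ is a compression body with positive boundary $\bdd H$. Here $N(\Gamma)$ is an open regular neighborhood. For example, a handlebody of genus $g$ has cores that are links with $g$ components.

\begin{cor}\label{cor:cores}
Let $M=A\cup_PB=X\cup_QY$ be closed. Suppose a graph $\Gamma$ with $c\geq 1$ components is a core of $A$ and is isotopic in $M$ to a core of $X$. Then either
\begin{itemize}
\item $d(P)\leq 2\big(g(Q)-b_1(\Gamma)\big)+2\lc{c}+4$, or
\item $Q$ is isotopic to $P$ or to a stabilization of $P$.
\end{itemize}
In particular, if $P$ and $Q$ have genus $g$, if $\Gamma$ is a link with $g$ components and if $d(P)>2\lc{g}+4$, then $Q$ is isotopic to $P$.
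\end{cor}

\begin{proof}
After an isotopy of $Q$, both $P$ and $Q$ are Heegaard surfaces for $M'=M-N(\Gamma)$. If $A-N(\Gamma)$ is a product, then $M'$ is a handlebody and the second conclusion holds by \cite{STh}.

Otherwise the distance of $P$ in $M'$ is defined. It is at least the distance of $P$ in $M$, since every meridian of $A-N(\Gamma)$ is a meridian of $A$. The excess of $X-N(\Gamma)$ is $g(Q)-b_1(\Gamma)$, and $a=c$, $b=0$. If the first conclusion fails, the proof of Theorem \ref{thm:main} shows that $Q$ is an amalgamation along $P$ in $M'$. It remains one when $N(\Gamma)$ is filled back in. Heegaard splittings of handlebodies are standard \cite{STh}, so $Q$ is isotopic to $P$ or to a stabilization of $P$.
\end{proof}

\end{document}
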